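\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\wind}{\operatorname{wind}}

\begin{document}

\title[Maximizing the Neumann eigenvalue of the $1$-Laplacian]{Maximizing the first Neumann eigenvalue of the $1$-Laplacian on arbitrary plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Szeg\H{o}--Weinberger inequality, Cheeger constant, relative isoperimetric inequality, Poincar\'e inequality, fencing problem}
\subjclass[2020]{Primary 35P15. Secondary 35P30, 49Q20, 52A40}

\begin{abstract}
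Among all open planar sets of given area, the disk has the largest first nontrivial Neumann eigenvalue of the $1$-Laplacian. Equivalently, it has the largest Cheeger constant. This is the planar Szeg\H{o}--Weinberger inequality at the endpoint $p=1$. It was known for centrally symmetric sets, beginning with P\'olya, and for convex sets by a theorem of Esposito, Ferone, Kawohl, Nitsch and Trombetti. Here nothing is assumed about convexity, symmetry, topology or regularity.

The optimal cuts of the disk are straight, but straight cuts cannot prove the theorem. Cuts with a single corner turn out to suffice.
\end{abstract}

\maketitle

\section{\bf Introduction}

Is the disk harder to cut in two than every other plane region of the same area? The difficulty of cutting is measured by the Cheeger constant, which is the least ratio of the length of a cut to the area of the smaller piece. We prove that the answer is yes.

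The question is an endpoint case of an open problem in spectral geometry. Szeg\H{o} \cite{S54} and Weinberger \cite{W56} proved that the disk maximizes the first nontrivial Neumann eigenvalue of the Laplacian, and one would like to know whether the same holds for the $p$-Laplacian \cite{BNT16}. When $p=1$, the eigenvalue is the Cheeger constant.

The classical proofs fail for $p\neq 2$ because the orthogonality constraint is nonlinear. For $p=2$, one choice of center makes every rotation of the disk's eigenfunction admissible. For $p=1$ one would need a point such that every line through it bisects the region, and usually no such point exists. Shifting the lines does not help: there are convex sets all of whose bisecting chords are longer than the diameter of the disk of equal area \cite{A38}. The cuts must therefore be bent, and on a set with holes or thin spikes, a slight bend can change the length of a cut drastically.

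\subsection*{The main theorem}
Let $\Omega\subset\R^2$ be a nonempty open set of finite area. For $1\le p<\infty$, the first nontrivial Neumann eigenvalue of the $p$-Laplacian is
\[
\mu_p(\Omega)=\inf_v\frac{\int_\Omega|\nabla v|^p\,dx}{\min_{\gamma\in\R}\int_\Omega|v-\gamma|^p\,dx},
\]
with $v$ ranging over the nonconstant functions in $W^{1,p}(\Omega)$. When $p=1$ it equals the Cheeger constant
\[
h(\Omega)=\inf\Big\{\frac{P(F;\Omega)}{|F|}: F\subset\Omega,\ 0<|F|\le\frac{|\Omega|}{2}\Big\},
\]
where $P(F;\Omega)$ is the perimeter of $F$ relative to $\Omega$. Write $\Omega^*$ for a disk with the same area as $\Omega$.

\begin{theorem}[The disk maximizes the eigenvalue of the $1$-Laplacian]\label{th:main}
Every nonempty open set $\Omega\subset\R^2$ of finite area satisfies
\[
\mu_1(\Omega)\le\mu_1(\Omega^*)=\frac{4}{\sqrt{\pi|\Omega|}} .
\]
The inequality is strict unless $\Omega$ agrees with a disk up to a set of area zero.
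\end{theorem}

The proof produces a cut of a simple shape, and works for every bounded mass density. Call an open set a \emph{wedge} if it is one of the two regions bounded by two distinct rays having a common endpoint. Halfplanes count as wedges.

\begin{theorem}[One corner suffices]\label{th:wedge}
Let $f:\R^2\to[0,1]$ be a Borel function with $\int f\,dx=\pi$. Unless $f$ equals the indicator of a unit disk almost everywhere, some wedge $E$ satisfies
\[
\int_{\partial E}f\,d\mathcal H^1<\frac4\pi\,\min\Big(\int_E f\,dx,\int_{\R^2\setminus E}f\,dx\Big).
\]
\end{theorem}

Sharp bounds on Poincar\'e--Sobolev constants follow. Let $\bar v$ be the mean of $v$ over $\Omega$, and put
\[
\Lambda_q(\Omega)=\inf_v\frac{|Dv|(\Omega)}{\min_\gamma\|v-\gamma\|_{L^q(\Omega)}},\qquad
\overline\Lambda_q(\Omega)=\inf_v\frac{|Dv|(\Omega)}{\|v-\bar v\|_{L^q(\Omega)}},
\]
with $v$ ranging over the nonconstant functions in $BV(\Omega)\cap L^q(\Omega)$.

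\begin{corollary}[The disk has the best Poincar\'e--Sobolev inequalities]\label{co:poincare}
If $1\le q\le2$ and $\Omega$ is as in Theorem~\ref{th:main}, then $\Lambda_q(\Omega)\le\Lambda_q(\Omega^*)$ and $\overline\Lambda_q(\Omega)\le\overline\Lambda_q(\Omega^*)$. Both inequalities are strict unless $\Omega$ agrees with a disk up to a set of area zero.
\end{corollary}

All three statements are proved in Section~\ref{sec:mainproof}.

\subsection*{The method}
The plan resembles the proof of Langford and Laugesen's theorem on the second Robin eigenvalue \cite{LL23}, which develops an idea of Freitas and Laugesen \cite{FL20}. They transplant the optimizers of the disk to the competing domain, center them, and arrive at an integrand having no fixed sign. Integration by parts turns it into a comparison of area growth. A condition on a primitive, which they call front-loading, then takes over the role of pointwise positivity.

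In our problem the term without a sign is the area imbalance of the trial cuts. Integration by parts turns it into a weight on the rate at which the cuts sweep out area, and a bound on a primitive (Proposition~\ref{pr:primitive}) makes the area comparison go through.

We differ from \cite{LL23} in two ways. Conformal mapping is replaced by mass transplantation in the manner of Weinberger \cite{W56}, which is why the topology of $\Omega$ plays no part. Also, centering no longer suffices, and so the trial cuts are selected by an infinite-dimensional fixed point argument. That step resembles the construction of equilibrium prices in economics \cite{D56}.

\subsection*{Open problems}

\subsubsection*{Problem 1 --- exact bisection}
Can every open planar set of area $\pi$ be divided into two parts of equal area by a cut of length at most $2$? The parts in Theorem~\ref{th:wedge} may be unequal, and our proof relies on that freedom.

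\subsubsection*{Problem 2 --- other exponents and dimensions}
Does the disk maximize $\mu_p$ when $1<p<\infty$ and $p\ne2$? Does the ball maximize $\mu_1$ among arbitrary open sets in every dimension? This paper treats neither question.

\subsection*{Prior work for convex and symmetric domains}
P\'olya \cite{P58} asked which convex set of given area has the longest shortest bisecting curve. He noted that the disk wins among centrally symmetric sets, as did Cianchi \cite{C89a} later. Esposito, Ferone, Kawohl, Nitsch and Trombetti \cite{EFKNT12} solved P\'olya's problem for all planar convex sets by analyzing a maximizing shape, and their work shows that curved cuts are essential. They deduced Theorem~\ref{th:main} for convex sets, along with the convex case of the inequality for $\overline\Lambda_2$, which had been posed as an open problem at Oberwolfach. They also treated measurable centrally symmetric sets. To our knowledge, these were the only general classes of planar sets for which Theorem~\ref{th:main} had been established.

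On a convex set the Cheeger constant is attained by a bisecting curve \cite{C89a}. Thus Theorem~\ref{th:main} contains the solution of P\'olya's problem, with an independent proof. For lower bounds on $\mu_1$ in convex sets, see Bucur and Fragal\`a \cite{BF25}.

\subsection*{Prior work for other exponents}
For $p=2$, Szeg\H{o}'s theorem for simply connected domains was carried to curved surfaces by Bandle \cite{B72}, to Robin conditions in \cite{FL20,LL23}, and to simply connected spherical domains of every area by Provenzano and Savo \cite{PS26}. For convex sets, Brasco, Nitsch and Trombetti \cite{BNT16} found the sharp upper bound on $\mu_p$ in terms of the diameter. In the limit $p\to\infty$, maximality of the ball reduces to the isodiametric inequality \cite{EKNT15}.

\section{\bf The $1$-Laplacian and the disk}\label{sec:disk}

The identities $\mu_1=\Lambda_1=h$ are standard. The first holds because a $BV$ function can be approximated in $L^1$ by smooth functions with convergence of the total variation. For the second, indicator functions give $\Lambda_1\le h$. The reverse inequality comes from applying the coarea formula to the positive and negative parts of $v-\gamma$, where $\gamma$ is a median of $v$.

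On the unit disk $\D$, Cianchi \cite{C89b} proved
\[
\|v-\bar v\|_{L^2(\D)}\le\frac{\sqrt\pi}{4}\,|Dv|(\D),\qquad v\in BV(\D).
\]
By H\"older's inequality, $\Lambda_q(\D)\ge\overline\Lambda_q(\D)\ge4\pi^{-1/q}$ when $1\le q\le2$. The indicator of a halfdisk gives equality, and so
\begin{equation}\label{eq:disk}
\Lambda_q(\D)=\overline\Lambda_q(\D)=4\pi^{-1/q},\qquad \mu_1(\D)=4/\pi .
\end{equation}

\section{\bf The trial wedges}\label{sec:wedges}

We construct paths of wedges that start with a halfplane and end with the same halfplane rotated by $60^\circ$. The construction does not involve the density $f$. Its three key properties are stated in this section and proved in Sections~\ref{sec:primitive}--\ref{sec:gain}.

Fix
\[
T=\pi/3,\qquad k=4/\pi,\qquad\text{so that } kT=4/3 .
\]
The paths are indexed by \emph{controls} $\kappa$ in the set
\[
\KK=\{\kappa\in L^2(0,T):|\kappa|\le k\ \text{a.e.}\}.
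\]
Integrals in $t$ extend over $[0,T]$ unless limits are shown.

\subsection*{Definition of the weight and the bend}
Define an odd, continuous, strictly increasing function by
\[
\varphi(y)=\frac{y}{1-y^2}\quad\text{for }|y|\le\tfrac23,\qquad
\varphi(y)=\tfrac95\,y\quad\text{for }|y|\ge\tfrac23 .
\]
Given $\kappa\in\KK$, let $a$ be the unique Lipschitz function on $[0,T]$ with
\[
a'=\kappa,\qquad\int\varphi(a)\,dt=0 .
\]
Put
\[
u(t)=\varphi(a(t)),\qquad b(t)=\frac32\int_0^tu\,d\tau ,
\]
so that $b(0)=b(T)=0$.

\begin{proposition}[Bound on the primitive]\label{pr:primitive}
One has $|a|\le2/3$, and hence $u=a/(1-a^2)$. Moreover,
\begin{equation}\label{eq:bbound}
k|b|\le\frac34\log\frac{9(1-a^2)}{5}<0.45\qquad\text{on }[0,T],
\end{equation}
and
\begin{equation}\label{eq:meanbound}
\int a^2\,dt\le\int au\,dt\le0.215\,T .
\end{equation}
\end{proposition}

\subsection*{Definition of the path}
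Define a constant $L$ and an angle $\theta(t)$ by
\begin{equation}\label{eq:theta}
L=1-\frac1{2T}\int au\,dt,\qquad L\theta'=\frac1{1-a^2}+b\kappa,\qquad\theta(0)=0 .
\end{equation}
Proposition~\ref{pr:primitive} gives $0.8925\le L\le1$ and $\theta'>0$. Since $1/(1-a^2)=1+au$ and
\begin{equation}\label{eq:parts}
\int b\kappa\,dt=-\int ab'\,dt=-\frac32\int au\,dt,
\end{equation}
we have $\theta(T)=T$. Introduce the moving frame
\[
e=(\cos\theta,\sin\theta),\qquad n=(-\sin\theta,\cos\theta).
\]
Next let $g=ab\kappa$ and
\begin{equation}\label{eq:z}
z(t)=\Big(\frac1{\sin T}\int_0^T g\cos(T-\theta)\,d\tau\Big)e(0)+\int_0^tg\,n\,d\tau,\qquad c=z-La\,e .
\end{equation}
The constant term is chosen to make $z(T)\cdot n(T)=0$. Thus $z$ and $c$ are multiples of $e$ at both $t=0$ and $t=T$. From $La\theta'=u+g$ we obtain
\begin{equation}\label{eq:cprime}
c'=-L\kappa\,e-u\,n .
\end{equation}

The cut at time $t$ is the broken line
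\[
X(t,s)=c+Ls\,e+b(1-|s|)\,n,\qquad s\in\R .
\]
It has its corner at $c+bn$ and passes through the points $c\pm Le$. It bounds the wedge
\[
E_t=\{x:G(t,x)>0\},\qquad G(t,x)=b\Big(1-\frac{|(x-c)\cdot e|}{L}\Big)-(x-c)\cdot n .
\]
Whatever the control, $E_0$ and $E_T$ are halfplanes bounded by the lines through the origin at angles $0$ and $\pi/3$. Up to boundary lines, their symmetric difference is the double sector
\[
\Sigma=\Sigma_+\cup\Sigma_-,\qquad\Sigma_+=\{0<\arg x<\pi/3\},\quad\Sigma_-=-\Sigma_+ .
\]
The zero control gives $X(t,s)=s(\cos t,\sin t)$, and so reproduces the optimal cuts of the disk.

Arclength along the cut is $(L/m)\,ds$, where
\[
m(t)=\big(1+b^2/L^2\big)^{-1/2}\le1 .
\]

\subsection*{Speed of the cuts}
By \eqref{eq:cprime},
\begin{align*}
X_s&=L\,e-b\sign(s)\,n,\\
X_t&=-\big(L\kappa+b\theta'(1-|s|)\big)e+\big(-u+sL\theta'+b'(1-|s|)\big)n .
\end{align*}
Hence $\det(X_s,X_t)=LW$, where the \emph{speed} $W$ is
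\begin{equation}\label{eq:W}
W(t,s)=-u+sL\theta'+\frac32u(1-|s|)-\sign(s)\Big(b\kappa+\frac{b^2\theta'}{L}(1-|s|)\Big).
\end{equation}
Terms odd in $s$ integrate to zero, which leaves
\begin{equation}\label{eq:Wint}
\int_{-1}^1W\,ds=-\frac u2 .
\end{equation}

\begin{proposition}[Slow in the middle, fast at the ends]\label{pr:speed}
For almost every $t$,
\begin{align*}
-\frac1{1-a}\le W&\le\frac1{1+a}&&\text{when }0<|s|\le1,\\
W&\ge\frac1{1+a}&&\text{when }s\ge1,\\
W&\le-\frac1{1-a}&&\text{when }s\le-1 .
\end{align*}
Consequently $1-aW-|W|$ is nonnegative for $0<|s|\le1$ and nonpositive for $|s|\ge1$.
\end{proposition}

\subsection*{The gain from bending}
Let $\gamma_\pm$ be the closed curve that runs straight from the origin to $X(0,\pm1)$, follows $X(t,\pm1)=c\pm Le$ for $0\le t\le T$, and returns straight to the origin. The signed areas enclosed by these two curves add up to
\begin{equation}\label{eq:A}
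A=\frac12\sum_\pm\int\det\big(c\pm Le,(c\pm Le)'\big)\,dt=L^2T+\int\det(c,c')\,dt .
\end{equation}

\begin{proposition}[Bending gains more than it costs]\label{pr:gain}
\[
A-\frac L2\int au\,dt+2\int(m-L)\,dt\ \ge\ T+\frac1{60}\int u^2\,dt .
\]
\end{proposition}

\section{\bf Speed bounds imply area comparisons}\label{sec:area}

Let $f:\R^2\to[0,1]$ be Borel with integral $\pi$, and fix $\kappa\in\KK$. The length and imbalance of the cut at time $t$ are
\[
\ell(t)=\int_{\partial E_t}f\,d\mathcal H^1=\frac Lm\int_\R f(X)\,ds,\qquad S(t)=\int_{E_t}f\,dx-\frac\pi2 .
\]
Write $N(x)$ for the number of points $(t,s)\in[0,T]\times\R$ with $X(t,s)=x$.

\begin{lemma}[Swept area]\label{le:sweep}
One has $N\ge1_\Sigma$ and
\begin{equation}\label{eq:excess}
\int_{\R^2}(N-1_\Sigma)\,dx=L\int\!\!\int_{-1}^1|W|\,ds\,dt-A .
\end{equation}
Further, $S$ is absolutely continuous, with $S'(t)=L\int_\R f(X)W\,ds$ almost everywhere.
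\end{lemma}

\begin{proof}
The preimages of $x$ correspond one-to-one to the zeros of $t\mapsto G(t,x)$. For $x\in\Sigma$ this function changes sign, and so $N\ge1_\Sigma$.

The map $X$ is proper and locally Lipschitz. By the area formula \cite[3.2.5]{F69}, almost every $x$ has finitely many preimages, at each of which $s\notin\{0,\pm1\}$, the formulas of Section~\ref{sec:wedges} for the derivatives are valid, and $W\ne0$.

Let $N_\pm(x)$ count the preimages with $\pm s>1$. On these two regions, $X$ has positive Jacobian in the variables $(|s|,t)$ by Proposition~\ref{pr:speed}. Hence for almost every $x$, and $R$ large depending on $x$, the number $N_+(x)$ equals the winding number about $x$ of the image of the boundary of $\{1\le s\le R,\ 0\le t\le T\}$. That image runs out along the line at angle $0$, follows a distant arc along which the argument changes by $\pi/3$, comes back along the line at angle $\pi/3$, and traverses $X(\cdot,1)$ in reverse. Adding $\gamma_+$ cancels the last piece and yields a curve whose winding number about $x$ is $1_{\Sigma_+}(x)$. The same reasoning applies for $s<-1$, so that
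\[
N_\pm(x)+\wind(\gamma_\pm,x)=1_{\Sigma_\pm}(x)\qquad\text{a.e.}
\]
The winding number integrates to the signed area. Thus $N_++N_--1_\Sigma$ is integrable with integral $-A$. The preimages with $|s|<1$ contribute $L\int\!\int_{-1}^1|W|\,ds\,dt$, by the area formula, and \eqref{eq:excess} follows. In particular,
\begin{equation}\label{eq:finite}
L\int\!\!\int_\R f(X)|W|\,ds\,dt=\int fN\,dx<\infty .
\end{equation}

Differentiating $G(t,X(t,s))=0$ in $t$ shows that $\partial_tG=W$ on the cut. Therefore, for each $t$ and almost every $x$, the difference $1_{E_t}(x)-1_{E_0}(x)$ is the sum of $\sign W$ over the preimages of $x$ in $[0,t]\times\R$. Multiply by $f(x)$ and integrate. The area formula, justified by \eqref{eq:finite}, gives
\[
S(t)-S(0)=L\int_0^t\!\int_\R f(X)W\,ds\,d\tau . \qedhere
\]
\end{proof}

\begin{lemma}[Area comparison]\label{le:compare}
If $S(0)=S(T)=0$, then
\begin{equation}\label{eq:compare}
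\int\big(m(\ell-2)+\kappa S\big)\,dt\le\int_\Sigma f\,dx-T-\frac1{60}\int u^2\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The length $\ell$ is integrable by \eqref{eq:finite}, because $|W|\ge3/5$ when $|s|\ge1$. Integration by parts gives $\int\kappa S\,dt=-\int aS'\,dt$, and hence
\[
\int(m\ell+\kappa S)\,dt=L\int\!\!\int_\R f(X)(1-aW)\,ds\,dt .
\]
Subtracting $\int_\Sigma f\,dx$ and using \eqref{eq:finite}, we find
\begin{equation}\label{eq:identity}
\begin{split}
&\int(m\ell+\kappa S)\,dt-\int_\Sigma f\,dx\\
&\qquad=L\int\!\!\int_\R f(X)\big(1-aW-|W|\big)\,ds\,dt+\int f\,(N-1_\Sigma)\,dx .
\end{split}
\end{equation}
Now use $0\le f\le1$. By Proposition~\ref{pr:speed}, the first term on the right can only increase if $f(X)$ is replaced by $1$ where $|s|\le1$ and by $0$ elsewhere. The second can only increase if $f$ is replaced by $1$. In view of \eqref{eq:excess} and \eqref{eq:Wint}, the right side of \eqref{eq:identity} is at most
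\[
L\int\!\!\int_{-1}^1(1-aW)\,ds\,dt-A=2LT+\frac L2\int au\,dt-A .
\]
Subtract $2\int m\,dt$ and apply Proposition~\ref{pr:gain}.
\end{proof}

\section{\bf Proof of the main results --- the eigenvalue is maximal for the disk}\label{sec:mainproof}

We begin with Theorem~\ref{th:wedge}. Suppose no wedge satisfies its conclusion. Then
\begin{equation}\label{eq:hyp}
\int_{\partial E}f\,d\mathcal H^1\ge2-k\,\Big|\int_Ef\,dx-\frac\pi2\Big|\qquad\text{for every wedge }E .
\end{equation}
We must show that $f$ is almost everywhere the indicator of a unit disk.

\subsection*{Choosing the center}
In each direction, exactly one line bisects the mass of $f$. Indeed, if two parallel lines did so then $f$ would vanish almost everywhere between them. By Fubini's theorem, $f$ would have integral zero along some bisecting line, contrary to \eqref{eq:hyp}.

Lemma~\ref{le:three} therefore supplies three bisecting lines that meet at one point at angles of $60^\circ$. They divide the plane into three double sectors. Pick any one of these, and move it rigidly onto $\Sigma$. Writing $S_\kappa$ for the imbalance belonging to the control $\kappa$, we then have $S_\kappa(0)=S_\kappa(T)=0$ for all $\kappa\in\KK$.

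\subsection*{Choosing the control}
We claim that some $\kappa\in\KK$ satisfies
\begin{equation}\label{eq:fixed}
\int\kappa S_\kappa\,dt=k\int|S_\kappa|\,dt .
\end{equation}

Suppose $\kappa_j\to\kappa$ weakly in $\KK$. The primitives of $\kappa_j$ converge uniformly. So do the functions $a_j$, since they are bounded and their additive constant is uniquely determined. Hence $u_j$, $b_j$ and $L_j$ converge uniformly as well. In \eqref{eq:theta} and \eqref{eq:z} the control appears linearly, integrated against uniformly convergent factors. Thus $\theta_j$, and after it $c_j$, also converge uniformly. The mass of $E_t$ is a continuous function of $(c,\theta,b,L)$, by dominated convergence. We conclude that $S_{\kappa_j}\to S_\kappa$ uniformly.

The set $\KK$ is convex and weakly compact. For each positive integer $j$, the map $\kappa\mapsto k\tanh(jS_\kappa)$ is consequently a continuous map of $\KK$ into itself, with compact range in $L^2$. Schauder's theorem gives a fixed point $\kappa_j$. Pass to a subsequence converging weakly to some $\kappa\in\KK$. Since $y\tanh(jy)\to|y|$ uniformly on $\R$,
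\[
\int\kappa S_\kappa\,dt=\lim_j\int\kappa_jS_{\kappa_j}\,dt=k\int|S_\kappa|\,dt ,
\]
which proves \eqref{eq:fixed}.

\subsection*{Substituting the trial wedges}
Use the path of wedges belonging to this control. By \eqref{eq:hyp} and $0<m\le1$,
\[
m(\ell-2)\ge-mk|S|\ge-k|S| .
\]
Together with \eqref{eq:fixed}, this makes the left side of \eqref{eq:compare} nonnegative. Hence
\begin{equation}\label{eq:sector}
\int_\Sigma f\,dx\ge\frac\pi3+\frac1{60}\int u^2\,dt .
\end{equation}

\subsection*{Identifying the disk}
Inequality \eqref{eq:sector} holds for all three double sectors, each with its own control. Their masses add up to $\pi$. Therefore each has mass exactly $T$, and in each case $u\equiv0$.

It follows that $\kappa=0$, so that $X(t,s)=s(\cos t,\sin t)$, $W=s$, $L=m=1$ and $N=1_\Sigma$ almost everywhere. Equation \eqref{eq:fixed} gives $S\equiv0$, and so $\ell\ge2$. Identity \eqref{eq:identity} now yields
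\[
T\le\int\!\!\int_\R f(X)(1-|s|)\,ds\,dt\le\int\!\!\int_{-1}^1(1-|s|)\,ds\,dt=T .
\]
Equality forces $f(X)=1$ almost everywhere for $|s|<1$, and $f(X)=0$ almost everywhere for $|s|>1$. Thus in all three double sectors, $f$ agrees almost everywhere with the indicator of the unit disk centered at their common vertex. Theorem~\ref{th:wedge} is proved.

\subsection*{Deducing Theorem~\ref{th:main} and Corollary~\ref{co:poincare}}
Rescale so that $|\Omega|=\pi$. If $\Omega$ is not a disk up to a null set, apply Theorem~\ref{th:wedge} to $f=1_\Omega$. Let $F$ be whichever of $\Omega\cap E$ and $\Omega\setminus E$ has the smaller area. Then
\[
P(F;\Omega)=\mathcal H^1(\Omega\cap\partial E)<\frac4\pi|F| ,
\]
and in particular $|F|>0$. H\"older's inequality gives
\[
\|1_F-\gamma\|_{L^q(\Omega)}\ge\pi^{1/q-1}\|1_F-\gamma\|_{L^1(\Omega)}\ge\pi^{1/q-1}|F|
\]
for every constant $\gamma$. Hence $\overline\Lambda_q(\Omega)\le\Lambda_q(\Omega)<4\pi^{-1/q}$. If $\Omega$ is a disk up to a null set, then cutting along a diameter gives the same bounds without strictness. Comparison with \eqref{eq:disk} proves the corollary, and the case $q=1$ is Theorem~\ref{th:main}.

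\section{\bf Proof of Proposition~\ref{pr:primitive} --- bound on the primitive}\label{sec:primitive}

Step 1. The function $\psi(\tau)=\varphi(\frac23-k\tau)$ is decreasing. It has integral zero over $[0,T]$, because $kT=4/3$ and $\varphi$ is odd. If $a(t)>2/3$ for some $t$, then $a(\tau)>\frac23-k|\tau-t|$ for all $\tau$, and so
\[
0=\int_0^T\varphi(a)\,d\tau>\int_0^t\psi\,d\tau+\int_0^{T-t}\psi\,d\tau\ge\int_0^T\psi\,d\tau=0 .
\]
This contradiction shows $a\le2/3$. Replacing $\kappa$ by $-\kappa$ changes the signs of $a$, $u$ and $b$, and so $a\ge-2/3$ too.

\smallskip
Step 2. Let $\Phi(y)=\int_0^y\varphi$. This function is even and increases with $|y|$, and it equals $-\frac12\log(1-y^2)$ when $|y|\le2/3$. Fix $t$, and put
\[
y_1=a(t)+kt,\qquad y_2=a(t)-k(T-t).
\]
Using $a(\tau)\le a(t)+k(t-\tau)$ for $\tau\le t$, and $a(\tau)\ge a(t)-k(\tau-t)$ for $\tau\ge t$, we obtain two estimates:
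\[
k\int_0^tu\,d\tau\le\Phi(y_1)-\Phi(a(t)),\qquad
k\int_0^tu\,d\tau=-k\int_t^Tu\,d\tau\le\Phi(y_2)-\Phi(a(t)).
\]
Now $y_1\ge-2/3$, $y_2\le2/3$ and $y_1-y_2=4/3$. At least one of $y_1,y_2$ therefore lies in $[-2/3,2/3]$. Applying the same reasoning to $-\kappa$, we conclude
\begin{equation}\label{eq:Phi}
k|b|\le\frac32\big(\Phi(2/3)-\Phi(a)\big).
\end{equation}
This is \eqref{eq:bbound}, since $\frac34\log\frac95=0.440\ldots$.

\smallskip
Step 3. Combining \eqref{eq:parts} with \eqref{eq:Phi} gives
\[
\int\big(au+\Phi(a)\big)\,dt\le T\,\Phi(2/3).
\]
Here $au\in[0,4/5]$ and $\Phi(a)=\frac12\log(1+au)$, so concavity of the logarithm implies $\Phi(a)\ge\frac54\Phi(2/3)\,au$. Because $\Phi(2/3)=\frac12\log\frac95<0.2939$,
\[
\frac1T\int au\,dt\le\frac{0.2939}{1+\frac54(0.2939)}<0.215 .
\]
Finally $a^2\le au$, and \eqref{eq:meanbound} follows.

\section{\bf Proof of Proposition~\ref{pr:speed} --- speed of the cuts}\label{sec:speed}

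The speed \eqref{eq:W} is affine in $s$ on each of the halflines $s>0$ and $s<0$. By \eqref{eq:theta},
\[
W(t,1)=\frac1{1+a},\qquad W(t,-1)=-\frac1{1-a}.
\]
All three assertions will follow once we show that both of the limits
\[
W(t,0\pm)=\frac u2\mp\Big(b\kappa+\frac{b^2\theta'}L\Big)
\]
lie between these two values.

Put
\[
y=\tfrac32|a|\in[0,1],\qquad r=1-a^2=1-\tfrac49y^2,\qquad H=k|b| .
\]
The number $u/2$ lies in the interval $[W(t,-1),W(t,1)]$, at distances $(1\pm\frac32a)/r$ from its endpoints. So it suffices to prove $r\,|b\kappa+b^2\theta'/L|\le1-y$. We have $0<L\theta'\le1/r+H$, and $(kL)^{-2}<0.775$ because $L\ge0.8925$. The task thus reduces to showing
\begin{equation}\label{eq:goal}
Hr+0.775\,H^2(1+Hr)\le1-y .
\end{equation}

Apply the inequality $\log w\le(w-1)/\sqrt w$, valid for $w\ge1$, with $w=9r/5$. Then \eqref{eq:bbound} implies
\[
H\le\frac{1-y^2}{\sqrt{5r}} .
\]
On $[0,1]$, the polynomial $(1+y)^2(1-\frac49y^2)$ is largest at $y=(\sqrt{19}-1)/4$, where it is less than $2.33$. Hence
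\[
Hr\le(1-y)\sqrt{2.33/5}\le0.69\,(1-y).
\]
Next, $(1-y^2)/r\le1-\frac59y^2$. On $[0,1]$, the polynomial $(1+y)(1-\frac59y^2)$ is largest at $y=(4\sqrt{10}-5)/15$, where it is less than $1.3$. Hence
\[
H^2\le0.26\,(1-y).
\]
Also $Hr<0.45$ by \eqref{eq:bbound}. Inequality \eqref{eq:goal} follows, since
\[
0.69+(0.775)(0.26)(1.45)<0.99 .
\]

For the last claim of the proposition, note that $1-aW-|W|$ equals $1-(1+a)W$ when $W\ge0$, and equals $1+(1-a)W$ when $W\le0$.

\section{\bf Proof of Proposition~\ref{pr:gain} --- the gain from bending}\label{sec:gain}

\subsection*{Computing the enclosed area}
Write $c=c_0+z$ with $c_0=-La\,e$. Then
\[
\det(c,c')=\det(c_0,c_0')+2\det(c_0,z')+\det(z,z')+\big(\det(z,c_0)\big)' .
\]
The last term integrates to zero, because $z$ and $c_0$ are parallel at $t=0$ and $t=T$. By \eqref{eq:theta} and \eqref{eq:z},
\[
\det(c_0,c_0')=L^2a^2\theta'=L(au+a^2b\kappa),\qquad\det(c_0,z')=-La^2b\kappa .
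\]
Integration by parts gives $-\int a^2b\kappa\,dt=\frac13\int a^3b'\,dt=\frac12\int a^3u\,dt$. Thus by \eqref{eq:A},
\[
A=L^2T+L\int\Big(au+\frac12a^3u\Big)dt+\int\det(z,z')\,dt .
\]
Since $au+a^3u=(1-a^4)u^2$, the left side in Proposition~\ref{pr:gain} equals
\begin{equation}\label{eq:terms}
T+(1-L)^2T+\frac L2\int(1-a^4)u^2\,dt-2\int(1-m)\,dt+\int\det(z,z')\,dt .
\end{equation}
We discard the term $(1-L)^2T$ and estimate the three integrals.

\subsection*{The main term}
From $|a|\le2/3$ and $L\ge0.8925$,
\begin{equation}\label{eq:t1}
\frac L2\int(1-a^4)u^2\,dt\ge0.358\int u^2\,dt .
\end{equation}

\subsection*{The extra length}
The function $b$ vanishes at both ends of an interval of length $\pi/3$. Wirtinger's inequality therefore says
\begin{equation}\label{eq:wirtinger}
\int b^2\,dt\le\frac19\int(b')^2\,dt=\frac14\int u^2\,dt .
\end{equation}
Since $2(1-m)\le b^2/L^2$, it follows that
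\begin{equation}\label{eq:t2}
2\int(1-m)\,dt\le\frac1{4L^2}\int u^2\,dt\le0.314\int u^2\,dt .
\end{equation}

\subsection*{The drift of the center}
By \eqref{eq:z},
\begin{align*}
\det(z,z')=g\,z\cdot e
&=\frac{g(t)\cos\theta(t)}{\sin T}\int_0^Tg(\tau)\cos\big(T-\theta(\tau)\big)\,d\tau\\
&\qquad+g(t)\int_0^tg(\tau)\sin\big(\theta(t)-\theta(\tau)\big)\,d\tau .
\end{align*}
Integrate in $t$ and symmetrize, using the identity
\[
\cos(T-\alpha)\cos\beta-\cos(T-\beta)\cos\alpha=\sin T\,\sin(\alpha-\beta).
\]
The result is $\int\det(z,z')\,dt=\iint K(t,\tau)g(t)g(\tau)\,dt\,d\tau$, where $K$ is symmetric and
\[
K(t,\tau)=\frac{\cos\big(T-\theta(t)\big)\cos\theta(\tau)}{\sin T}\qquad\text{for }\tau\le t .
\]
Because $\theta$ increases from $0$ to $T$, the two angles in the numerator are nonnegative and have sum at most $T$. The numerator thus lies between $\cos T=1/2$ and $1$, so that
\[
\Big|K-\frac{\sqrt3}2\Big|\le\frac1{2\sqrt3}.
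\]
The constant kernel $\sqrt3/2$ makes a nonnegative contribution. Hence
\[
\int\det(z,z')\,dt\ge-\frac1{2\sqrt3}\Big(\int|g|\,dt\Big)^2\ge-\frac{k^2}{2\sqrt3}\int a^2\,dt\int b^2\,dt .
\]
Now \eqref{eq:meanbound} and \eqref{eq:wirtinger} give
\begin{equation}\label{eq:t3}
\int\det(z,z')\,dt\ge-\frac{0.215\,k^2T}{8\sqrt3}\int u^2\,dt\ge-0.027\int u^2\,dt .
\end{equation}

Insert \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3} into \eqref{eq:terms}. The proposition follows because
\[
0.358-0.314-0.027=0.017>\frac1{60}.
\]

\appendix
\section{\bf A lemma on concurrent bisecting lines}

The following fact is a folklore relative of the equipartition theorem of Buck and Buck \cite{BB49}.

\begin{lemma}\label{le:three}
Let $f\ge0$ be integrable on $\R^2$ with positive integral, and suppose that in each direction exactly one line bisects its mass. Then three of the bisecting lines pass through a common point and make angles of $60^\circ$ with one another.
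\end{lemma}

\begin{proof}
Let $\nu(\alpha)=(\cos\alpha,\sin\alpha)$, and write the bisecting line with this normal as $\{x\cdot\nu(\alpha)=d(\alpha)\}$. The function $d$ is bounded, since every bisecting line meets a fixed disk containing more than half the mass. A limit of bisecting lines is again bisecting, and so uniqueness makes $d$ continuous. Also $d(\alpha+\pi)=-d(\alpha)$.

The continuous function $d(\alpha)-d(\alpha+\pi/3)+d(\alpha+2\pi/3)$ changes sign when $\alpha$ increases by $\pi$, and hence vanishes at some $\alpha$. Since $\nu(\alpha)-\nu(\alpha+\pi/3)+\nu(\alpha+2\pi/3)=0$, the point where the first and third lines meet also lies on the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A38}
H. Auerbach, \emph{Sur un probl\`eme de M. Ulam concernant l'\'equilibre des corps flottants}, Studia Math. 7 (1938), 121--142.

\bibitem{B72}
C. Bandle, \emph{Isoperimetric inequality for some eigenvalues of an inhomogeneous, free membrane}, SIAM J. Appl. Math. 22 (1972), 142--147.

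\bibitem{BNT16}
L. Brasco, C. Nitsch and C. Trombetti, \emph{An inequality \`a la Szeg\H{o}--Weinberger for the $p$-Laplacian on convex sets}, Commun. Contemp. Math. 18 (2016), 1550086.

\bibitem{BB49}
R. C. Buck and E. F. Buck, \emph{Equipartition of convex sets}, Math. Mag. 22 (1949), 195--198.

\bibitem{BF25}
D. Bucur and I. Fragal\`a, \emph{On Poincar\'e constants related to isoperimetric problems in convex bodies}, arXiv:2504.06900.

\bibitem{C89a}
A. Cianchi, \emph{On relative isoperimetric inequalities in the plane}, Boll. Un. Mat. Ital. B (7) 3 (1989), 289--325.

\bibitem{C89b}
A. Cianchi, \emph{A sharp form of Poincar\'e type inequalities on balls and spheres}, Z. Angew. Math. Phys. 40 (1989), 558--569.

\bibitem{D56}
G. Debreu, \emph{Market equilibrium}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 876--878.

\bibitem{EFKNT12}
L. Esposito, V. Ferone, B. Kawohl, C. Nitsch and C. Trombetti, \emph{The longest shortest fence and sharp Poincar\'e--Sobolev inequalities}, Arch. Ration. Mech. Anal. 206 (2012), 821--851.

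\bibitem{EKNT15}
L. Esposito, B. Kawohl, C. Nitsch and C. Trombetti, \emph{The Neumann eigenvalue problem for the $\infty$-Laplacian}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 26 (2015), 119--134.

\bibitem{F69}
H. Federer, \emph{Geometric Measure Theory}, Springer, New York, 1969.

\bibitem{FL20}
P. Freitas and R. S. Laugesen, \emph{From Steklov to Neumann and beyond, via Robin: the Szeg\H{o} way}, Canad. J. Math. 72 (2020), 1024--1043.

\bibitem{LL23}
J. J. Langford and R. S. Laugesen, \emph{Maximizing the second Robin eigenvalue of simply connected curved membranes}, arXiv:2305.11090.

\bibitem{P58}
G. P\'olya, \emph{Aufgabe 283}, Elem. Math. 13 (1958), 40--41.

\bibitem{PS26}
L. Provenzano and A. Savo, \emph{On the isoperimetric inequality for the first positive Neumann eigenvalue on the sphere}, arXiv:2603.04236.

\bibitem{S54}
G. Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. 3 (1954), 343--356.

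\bibitem{W56}
H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. 5 (1956), 633--636.

\end{thebibliography}

\end{document}
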